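\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tl}{\widetilde{\lambda}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
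\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering for the mass-critical NLS system]{Scattering for the mass-critical quadratic Schr\"odinger system without mass-resonance or radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quadratic Schr\"odinger system in dimension four, where it is $L^2$-critical. For all mass ratios in a fixed open interval around the resonant value, we prove that every $L^2$ solution with mass below that of the ground states is global and scatters. The threshold is sharp, no symmetry is assumed, and the interval does not depend on the solution. Away from exact resonance this was known only for radial data. We also show that the conclusion depends on the precise form of the interaction. For every non-resonant mass ratio there are quadratic-type nonlinearities, arbitrarily close to the standard one and with the same ground states, that admit traveling waves with mass below the ground state mass.
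\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the long time behavior of solutions to the initial-value problem
\begin{equation}\label{sys}
\begin{cases}
i\partial_t u_1+\Delta u_1=-2\overline{u}_1u_2,\\
i\partial_t u_2+\ka\Delta u_2=-u_1^2,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $u=(u_1,u_2)$ is a $\C^2$-valued function of $(x,t)\in\R^4\times\R$ and $\ka>0$ is the mass ratio of the two components. The system models second-harmonic generation and is related to Raman amplification in a plasma. Its basic theory is due to Hayashi, Ozawa and Tanaka \cite{HOT}. The flow conserves the mass
\[
Q(u)=\|u_1\|_{L^2}^2+2\|u_2\|_{L^2}^2
\]
and, for $H^1$ data, the energy $E=K-2P$ and the momentum $\cP$, where
\[
K(u)=\|\nabla u_1\|_{L^2}^2+\ka\|\nabla u_2\|_{L^2}^2,\qquad
P(u)=\re\int\overline{u}_1^2u_2,\qquad
\cP(u)=\im\int(\overline{u}_1\nabla u_1+\overline{u}_2\nabla u_2).
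\]
The scaling $u\mapsto\la^2u(\la x,\la^2t)$ preserves both \eqref{sys} and $Q$, so the problem is mass-critical. The system is Galilean invariant exactly when $\ka=1/2$. This is called the \emph{mass-resonance} condition.

Standing waves $(e^{it}\psi_1,e^{2it}\psi_2)$ are obtained from the elliptic system
\begin{equation}\label{ell}
-\Delta\psi_1+\psi_1=2\overline{\psi}_1\psi_2,\qquad -\ka\Delta\psi_2+2\psi_2=\psi_1^2 .
\end{equation}
Every $H^1$ solution of \eqref{ell} satisfies $K=2P=2Q$. A \emph{ground state} is a nontrivial real solution of least action, or equivalently of least mass. We denote this mass by $Q_\ka$. By \cite{HOT}, ground states exist and they optimize the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
2|P(u)|\le\left(\frac{Q(u)}{Q_\ka}\right)^{1/2}K(u).
\end{equation}
In particular, $H^1$ solutions with $Q<Q_\ka$ are global. Their asymptotic behavior was studied by Inui, Kishimoto and Nishimura \cite{IKN}, who extended the work of Dodson \cite{Do1,Do2} on the scalar equation and proved the following.

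\medskip
\noindent{\bf Theorem A.} \emph{Let $u_0\in L^2(\R^4)^2$ satisfy $Q(u_0)<Q_\ka$. If $\ka=1/2$, or if $u_0$ is radial, then the solution of \eqref{sys} is global and scatters.}
\medskip

The reason for these two alternatives can be seen in the virial identity. Taken about the center of mass, that identity produces the quantity
\begin{equation}\label{defV}
\cV(u)=E(u)-\frac{\cP(u)\cdot\cJ(u)}{Q(u)},\qquad
\cJ(u)=\im\int(\overline{u}_1\nabla u_1+2\ka\,\overline{u}_2\nabla u_2).
\end{equation}
For radial functions $\cV=E$, and for $\ka=1/2$ it is the energy in the rest frame. In both cases \eqref{GN} makes it positive. For every $\ka\ne1/2$, however, $\cV$ takes negative values on functions of arbitrarily small mass.

Our main result removes both restrictions, for an interval of mass ratios and up to the sharp threshold.

\begin{theorem}\label{main}
There is an absolute constant $\ep_0>0$ with the following property. Let $|2\ka-1|<\ep_0$ and let $u_0\in L^2(\R^4)^2$ satisfy
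\[
Q(u_0)<Q_\ka .
\]
Then the solution of \eqref{sys} is global, it obeys $\|u\|_{L^3(\R^4\times\R)}\le C(\ka,Q(u_0))$, and there are $u^\pm\in L^2(\R^4)^2$ such that
\[
\lim_{t\to\pm\infty}\big\|u(t)-(e^{it\Delta}u_1^\pm,e^{i\ka t\Delta}u_2^\pm)\big\|_{L^2}=0 .
\]
If $u_0\in H^1(\R^4)^2$, the convergence holds in $H^1$.
\end{theorem}

The standing waves show that $Q_\ka$ cannot be replaced by a larger number. The same $\ep_0$ works however close $Q(u_0)$ is to $Q_\ka$, and however large the momentum is.

One might expect Theorem \ref{main} to extend to the quadratic-type systems of Noguera and Pastor \cite{NP}, and to all mass ratios. Our second result shows that in dimension four such a general statement is false. For $z\in\C^2$ and $\delta,\tau>0$, put
\begin{equation}\label{Ftau}
F_\tau(z)=\overline{z}_1^2z_2-G_\tau(z),\qquad
G_\tau(z)=\delta|z|^3\frac{s(z)^4}{\tau^2+s(z)^2},\qquad s(z)=\frac{\im(\overline{z}_1^2z_2)}{|z|^3},
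\end{equation}
with $G_\tau(0)=0$. With $(\gamma_1,\gamma_2)=(1,\ka)$, consider
\begin{equation}\label{sysF}
i\partial_tu_j+\gamma_j\Delta u_j=-2\,\frac{\partial\re F_\tau}{\partial\overline{z}_j}(u),\qquad j=1,2 .
\end{equation}
For $\delta=0$ this is \eqref{sys}. Moreover $|\partial^\alpha G_\tau(z)|\le C\delta|z|^{3-|\alpha|}$ for $|\alpha|\le2$, with $C$ independent of $\tau$.

\begin{theorem}\label{counter}
Let $\ka>0$, $\ka\neq1/2$ and $0<\delta\le1/2$. System \eqref{sysF} satisfies the hypotheses \textup{(H1)--(H8)} of \cite{NP}, and it has the same ground states and the same sharp Gagliardo--Nirenberg constant as \eqref{sys}. Nevertheless, for all sufficiently small $\tau>0$ it has a traveling wave
\[
u(x,t)=\big(e^{it}\phi_1(x-cte_1),\,e^{2it}\phi_2(x-cte_1)\big),\qquad \phi\in H^1(\R^4)^2,\quad c>0,
\]
with $0<Q(\phi)<Q_\ka$. In particular, scattering below the ground state fails for \eqref{sysF}.
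\end{theorem}

\begin{remark}
No such wave exists when $\ka=1/2$, because a Galilean transformation would turn it into a standing wave. We do not decide whether \eqref{sys} itself scatters below $Q_\ka$ when $\ka$ is far from $1/2$, and our $\ep_0$ is not explicit. By Theorem \ref{counter}, a positive answer cannot follow from (H1)--(H8) alone.
\end{remark}

The proof of Theorem \ref{main} has two parts. In the first, we show that if scattering fails, then the minimal non-scattering solutions carry an invariant probability measure with finite mean kinetic energy, and that $\cV$ has mean zero for this measure. Here we use the concentration-compactness scheme of \cite{TVZ,IKN} and versions of three tools from \cite{Do1,Do2}: the long-time Strichartz estimate, the frequency-truncated Morawetz action, and the flattening of the frequency scale.

In the second part we construct a bounded functional $\cB$ such that $\cV+\frac{d}{dt}\cB>0$ along non-scattering solutions below the threshold. In the frame of zero momentum, the system acquires a drift $k$ and a detuning $\beta$ related by $|k|^2=|2\ka-1||\beta|/2$. Near a ground state, a first correction completes a square. It removes the loss of order $|k|^2$ exactly, and the terms of order $|k|^3$ vanish by symmetry. A second correction gains a multiple of $\beta^2$, which dominates what is left. The use of modulation theory in virial estimates, combined with variational bounds away from the ground states, is in the spirit of \cite{We,MR,NS}.

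Let us place these results among those known in other dimensions. In $\R^5$, scattering below the ground state was proved under mass-resonance by Hamano \cite{Ha} (see also \cite{MX}), and for radial data by Hamano, Inui and Nishimura \cite{HIN}. Wang and Yang \cite{WY}, and Noguera and Pastor \cite{NP} for general quadratic-type systems, treated non-radial data when the distance to resonance is small in terms of the solution. Recently Inui and Nishimura \cite{IN} reached all $\ka>0$ with a virial identity in the directions orthogonal to the momentum, an idea of Pausader \cite{Pa}. As they point out, that method needs an $\dot H^{1/2}$-critical or supercritical nonlinearity, so it does not apply in $\R^4$. For $\R^6$ see \cite{GMXZ}. Traveling waves of \eqref{sys} were constructed by Fukaya, Hayashi and Inui \cite{FHI}, and we use the analogous variational problem for \eqref{sysF}. For a nonlocal model, the NLS--Szeg\H{o} equation, a scattering threshold below the ground state mass was found by Sun \cite{Su}.

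The plan of the paper is the following. Section \ref{sec.prel} contains the local theory, a non-resonance lemma and the coercivity properties of the ground states. In Section \ref{sec.crit} we reduce scattering to the existence of $\cB$. In Section \ref{sec.main} we construct $\cB$ and prove Theorem \ref{main}. Theorem \ref{counter} is proved in Section \ref{sec.tw}.

\section{Preliminaries}\label{sec.prel}

\subsection{Notation}
Function spaces consist of $\C^2$-valued functions on $\R^4$ unless otherwise stated. We write $\|\cdot\|_p$ for the $L^p_x$ norm, $\ip uv=\re\int u\cdot\overline v$ and $D=-i\nabla$. We set
\[
\ep=2\ka-1,\qquad\Gamma=\diag(\gamma_1,\gamma_2),\qquad\sigma=\diag(\sigma_1,\sigma_2)=\diag(1,2),\qquad\Pi=\diag(0,1).
\]
Then $\Gamma\sigma=1+\ep\Pi$ and $Q(u)=\ip{\sigma u}u$. With $f(u)=(2\overline u_1u_2,u_1^2)$, system \eqref{sys} reads $i\partial_tu+\Gamma\Delta u=-f(u)$. The free group is $U(t)=e^{it\Gamma\Delta}$. A \emph{dilation} is a map $\phi\mapsto\la^2\phi(\la\,\cdot)$. The skew-adjoint generators of the symmetries are
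\[
Z_a=\partial_a\quad(1\le a\le4),\qquad Z_5=i\sigma,\qquad Z_6=2+x\cdot\nabla .
\]
We write $u_{\le N}$ for a smooth radial Fourier cutoff, equal to one on $|\xi|\le N$ and supported in $|\xi|\le2N$, and $u_{>N}=u-u_{\le N}$. Except in Lemma \ref{minimizers} and Section \ref{sec.tw}, we assume $|\ep|\le1/2$.

Solutions in $H^1$ obey the local conservation laws
\begin{equation}\label{local}
\partial_t\rho+2\dv\mathbf j=0,\qquad \partial_t\mathbf p_a+\sum_b\partial_bT_{ab}=0,
\end{equation}
where $\rho=\sum_j\sigma_j|u_j|^2$, $\mathbf p=\sum_j\im(\overline u_j\nabla u_j)$, $\mathbf j=\sum_j\gamma_j\sigma_j\im(\overline u_j\nabla u_j)$ and
\[
T_{ab}=2\sum_j\gamma_j\re(\partial_a\overline u_j\,\partial_bu_j)-\delta_{ab}\Big(\frac12\Delta\sum_j\gamma_j|u_j|^2+\re(\overline u_1^2u_2)\Big).
\]

\subsection{Some useful estimates}
We use the Strichartz estimates, including the endpoint $L^2_tL^4_x$ \cite{KT}, and the following standard consequences of them; see \cite[Section 2]{IKN}. Only Strichartz constants enter, so the bounds are uniform for $|\ep|\le1/2$.

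\begin{proposition}\label{LWP}
\textup{(i)} Each $u_0\in L^2$ generates a unique maximal solution in $C_tL^2_x\cap L^3_{t,\mathrm{loc}}L^3_x$. If its $L^3_{tx}$ norm is finite, it is global and scatters. Small data satisfy $\|u\|_{L^3_{tx}}\lesssim\|u_0\|_2$.

\textup{(ii)} Let $i\partial_t\widetilde u+\Gamma\Delta\widetilde u+f(\widetilde u)=\cE$ on an interval $I\ni0$, and assume
\[
\|\widetilde u\|_{L^\infty_tL^2_x}+\|\widetilde u\|_{L^3_{tx}}+\|u_0\|_2\le A .
\]
If $\eta=\|U(t)(u_0-\widetilde u(0))\|_{L^3_{tx}}+\|\cE\|_{L^{3/2}_{tx}}$ is small in terms of $A$, then the solution with data $u_0$ exists on $I$, and
\[
\|u-\widetilde u\|_{L^3_{tx}}\lesssim_A\eta,\qquad\|u-\widetilde u\|_{L^\infty_tL^2_x}\lesssim_A\eta+\|u_0-\widetilde u(0)\|_2 .
\]
\end{proposition}

The next lemma is our substitute for Galilean invariance. It says that fast wave packets evolve linearly.

\begin{lemma}[Non-resonance]\label{nonres}
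Given $A>0$ there are $\eta_0,c_0>0$, independent of $\ep$, such that the following holds. Let $0<R^2\le c_0|\ep||\xi|^2$ and $\|g\|_2\le A$. Assume that $\widehat g_1$ is supported in $B(\xi,R)$, and that $\widehat g_2$ is supported either in $B(2\xi,R)$ or in $B(\xi/\ka,R)$. If $\|u_0-g\|_2\le\eta_0$, then the solution with data $u_0$ is global and
\[
\|u-U(t)g\|_{L^3_{tx}}\lesssim_A\|u_0-g\|_2+\frac{R^2}{|\ep||\xi|^2}.
\]
\end{lemma}

\begin{proof}
Let $V=U(t)g$ and $\Omega_0=|\ep||\xi|^2$. Consider an interaction in which the first component has frequencies $\xi',\xi''$ and the second has frequency $\xi'+\xi''$. On its contribution to $f_j(V)$, the symbol of $i\partial_t+\gamma_j\Delta$ equals $\pm\Omega$, where
\[
\Omega=|\xi'|^2+|\xi''|^2-\ka|\xi'+\xi''|^2=\tfrac12|\xi'-\xi''|^2-\tfrac\ep2|\xi'+\xi''|^2 .
\]
Up to errors $O(R)$, the pair $(\xi'+\xi'',\xi'-\xi'')$ is either $(2\xi,0)$ or $(\xi/\ka,\pm\ep\xi/\ka)$. Hence, up to $O(R^2+|\ep|R|\xi|)$, $\Omega$ equals $-2\ep|\xi|^2$ or $-\ep(1-\ep)|\xi|^2/(2\ka^2)$. For small $c_0$ this gives $|\Omega|\ge c\,\Omega_0$.

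Thus $U(-t)f(V(t))$ has temporal frequencies in $\{|\tau|\ge c\,\Omega_0\}$. Take a function $h$ with $\|h\|_{L^1(\R)}\lesssim\Omega_0^{-1}$ such that convolution with $h$ has symbol $1/\tau$ on this set. Then
\[
W(t)=\int h(t')U(t')f(V(t-t'))\,dt'
\]
solves $i\partial_tW+\Gamma\Delta W=-f(V)$. Each component of $V$ and $W$ has Fourier support in a ball of radius $2R$. By the Bernstein and Strichartz inequalities, $\|V\|_{L^\infty_tL^4_x}\lesssim R$ and $\|V\|_{L^6_tL^4_x}\lesssim R^{2/3}$. Therefore
\[
\|W\|_{L^\infty_tL^2_x}\lesssim\frac{R^2}{\Omega_0},\qquad
\|W\|_{L^3_{tx}}\lesssim R^{2/3}\|W\|_{L^3_tL^2_x}\lesssim\frac{R^{2/3}}{\Omega_0}\|V\|^2_{L^6_tL^4_x}\lesssim\frac{R^2}{\Omega_0}.
\]
So $V+W$ solves \eqref{sys} up to the error $f(V+W)-f(V)$, which is $O(R^2/\Omega_0)$ in $L^{3/2}_{tx}$. Now apply Proposition \ref{LWP}(ii).
\end{proof}

\subsection{Coercivity lemmas}
We first recall the variational description of the ground states.

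\begin{lemma}\label{minimizers}
For every $\ka>0$,
\begin{equation}\label{minprob}
Q_\ka=\inf\left\{\frac{(K(\phi)+Q(\phi))^3}{27P(\phi)^2}:\ \phi\in H^1,\ P(\phi)>0\right\}.
\end{equation}
Any minimizing sequence with $K+Q\to3Q_\ka$ has a subsequence which, after translations and rotations $e^{i\sigma\theta}$, converges in $H^1$ to a ground state whose components are positive, radial and strictly decreasing.
\end{lemma}

\begin{proof}
Formula \eqref{minprob} follows from \eqref{GN} and $(K+Q)^3\ge\frac{27}4K^2Q$, both of which are equalities at a ground state. After translations, a minimizing sequence has a nonzero weak limit $\phi$ \cite{Lions}. Both $K+Q$ and $P$ split between the limit and the remainder \cite{BL}. Since $t\mapsto t^{3/2}$ is strictly superadditive, the remainder tends to zero. So $\phi$ is a minimizer, and it solves \eqref{ell}.

Let $Y=(-\ka\Delta+2)^{-1}$. Then $\phi_2=Y\phi_1^2$, and optimizing in the second component shows that $\phi_1$ maximizes $\ip{\phi_1^2}{Y\phi_1^2}/\|\phi_1\|_{H^1}^4$. The kernel of $Y$ is positive and strictly decreasing. Hence $\phi_1^2$ has constant argument, and by the strict Riesz rearrangement inequality \cite{Lieb} the function $|\phi_1|$ is radial and nonincreasing about some point. Positivity and strict monotonicity follow from the strong maximum principle.
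\end{proof}

For a real solution $\psi$ of \eqref{ell}, let $L=-\Gamma\Delta+\sigma-f'(\psi)$. For real $a,b$ we have $L(a+ib)=L_+a+iL_-b$, where
\[
L_\pm=\begin{pmatrix}-\Delta+1\mp2\psi_2&-2\psi_1\\-2\psi_1&-\ka\Delta+2\end{pmatrix}.
\]
The symmetries and Taylor's formula give $LZ_a\psi=0$ for $a\le5$, and
\begin{equation}\label{taylor}
LZ_6\psi=-2\sigma\psi,\qquad (E+Q)(\psi+r)=Q(\psi)+\ip{Lr}r-2P(r).
\end{equation}
A ground state minimizes $E$ on $\{Q=Q_\ka\}$, so in that case
\begin{equation}\label{morse}
\ip{Lr}r\ge0\quad\text{whenever}\quad\ip{\sigma\psi}r=0 .
\end{equation}

We need nondegeneracy only at $\ka=1/2$, and we include a short proof. For a recent study of uniqueness and nondegeneracy in quadratic systems, see \cite{CW}.

\begin{lemma}\label{nondeg}
Let $\ka=1/2$ and let $\psi$ be a positive radial ground state. Then $\ker L$ is spanned by $Z_1\psi,\dots,Z_5\psi$.
\end{lemma}

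\begin{proof}
The off-diagonal entries of $L_\pm$ are negative, so the Perron--Frobenius principle applies. Since $\sigma\psi$ is positive, it spans $\ker L_-$. Since $-\partial_\nu\psi$ is positive on $\{x\cdot\nu>0\}$, it spans the part of $\ker L_+$ that is odd in the direction $\nu$. An element of $\ker L_+$ orthogonal to $\nabla\psi$ is therefore even in every direction, hence radial. It remains to exclude a radial $a\in\ker L_+\setminus\{0\}$.

Put $p=\sqrt2\psi_1$, $q=2\psi_2$, $p\omega=\sqrt2a_1$ and $g=2a_2$. Then
\begin{gather*}
-\Delta p+p=pq,\qquad-\Delta q+4q=2p^2,\\
-\dv(p^2\nabla\omega)=p^2g,\qquad-\Delta g+4g=4p^2\omega .
\end{gather*}
Integrating the last two equations gives $\int p^2g=0$ and $\int g=\int p^2\omega$. By \eqref{taylor} we have $\ip{\sigma\psi}a=0$, that is, $\int(p^2\omega+qg)=0$. So every radial element of the kernel satisfies
\begin{equation}\label{twoorth}
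\int p^2g=\int(1+q)g=0 .
\end{equation}

\smallskip
\noindent{\bf Claim 1.} \emph{The function $(1+q)/p^2$ is strictly increasing in $r=|x|$.}

The function $1+q-p$ tends to $1$ at infinity. At a nonpositive minimum we would have
\[
0\ge-\Delta(1+q-p)=p(2p-q+1)-4q\ge(1+q)(3+q)-4q>0 .
\]
Hence $p<1+q$. Next, $v=\partial_1(q-2p)$ satisfies
\[
(-\Delta+4+2p)v=-(6+2q)\partial_1p\ge0\quad\text{on }\{x_1>0\},
\]
and it vanishes on the boundary and at infinity. So $q'\ge2p'$. The logarithmic derivative of $(1+q)/p^2$ is then at least $2p'\big(\frac1{1+q}-\frac1p\big)$, and the claim follows.

\smallskip
\noindent{\bf Claim 2.} \emph{We may choose $a$ so that $\omega$ is nonincreasing.}

The radial Green function of $-\Delta+4$ has the form $\mathsf G(r,r')=g_0(\min\{r,r'\})g_\infty(\max\{r,r'\})$, with $g_0$ positive increasing and $g_\infty$ positive decreasing. Consequently
\begin{equation}\label{TP2}
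\mathsf G(r_1,r_1')\mathsf G(r_2,r_2')\ge\mathsf G(r_1,r_2')\mathsf G(r_2,r_1')\qquad(r_1\le r_2,\ r_1'\le r_2').
\end{equation}
Let $\mathfrak b(\omega,\widetilde\omega)=\ip{p^2\omega}{(-\Delta+4)^{-1}p^2\widetilde\omega}$. Minimizing $2\ip{L_+a}a$ over the second component gives the form
\[
\mathfrak q(\omega)=\int p^2|\nabla\omega|^2-4\mathfrak b(\omega,\omega).
\]
By \eqref{morse} it has at most one negative direction, and $\mathfrak q(1)<0$. Hence $\mathfrak q\ge0$ on $\{\mathfrak b(\omega,1)=0\}$, and its zeros in that subspace correspond exactly to elements of $\ker L_+$.

Let $\omega\neq0$ be such a radial zero. From $r^3p^2\omega'(r)=\int_r^\infty p^2g\,t^3dt$ and the monotonicity of $p$ we get $|\omega'(r)|\lesssim r^{-3}$. So $\omega'$ is integrable on $(0,\infty)$. Let $(X,X')$ be random radii with density proportional to $\mathsf G(r,r')p^2(r)p^2(r')(rr')^3$. Then
\[
\frac{\mathfrak b(\omega,\omega)}{\mathfrak b(1,1)}=\operatorname{Cov}(\omega(X),\omega(X'))
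=\iint\omega'(t)\omega'(t')\operatorname{Cov}(\mathbf 1_{X>t},\mathbf 1_{X'>t'})\,dt\,dt'.
\]
The last covariance is nonnegative, as one sees by integrating \eqref{TP2} over $r_1\le t<r_2$ and $r_1'\le t'<r_2'$. Define $\widetilde\omega$ by $\widetilde\omega'=-|\omega'|$ and $\mathfrak b(\widetilde\omega,1)=0$. The same formula applies to $\widetilde\omega$ and gives $0\le\mathfrak q(\widetilde\omega)\le\mathfrak q(\omega)=0$. This proves the claim.

\smallskip
Now $\omega\ge0$ on some interval $(0,r_0)$ and $\omega\le0$ on $(r_0,\infty)$. Since $g=4(-\Delta+4)^{-1}(p^2\omega)$, inequality \eqref{TP2} shows that $g(r)/\mathsf G(r,r_0)$ is nonincreasing. As $g\ne0$ and $\int p^2g=0$, there is $r_1$ such that $g\ge0$ on $(0,r_1)$ and $g\le0$ on $(r_1,\infty)$. By Claim 1,
\[
\int\Big(\frac{1+q}{p^2}-\frac{1+q(r_1)}{p(r_1)^2}\Big)p^2g<0,
\]
which contradicts \eqref{twoorth}.
\end{proof}

At $\ka=1/2$, the set of positive radial ground states is compact by Lemma \ref{minimizers} and discrete by Lemma \ref{nondeg}. It is therefore finite. By the implicit function theorem, each of its elements continues to a branch of real radial solutions of \eqref{ell} for $\ka$ near $1/2$, continuous in $H^1$. Let $\cG_\ka$ be the resulting finite set of solutions. By elliptic regularity and exponential decay, its elements are bounded in the Schwartz class uniformly for small $|\ep|$. They satisfy $Q(\psi)\ge Q_\ka$. We define
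\[
\cO_\ka=\big\{e^{i\sigma\theta}\la^2\psi(\la(\cdot-y)):\ \psi\in\cG_\ka,\ \theta\in\R,\ \la>0,\ y\in\R^4\big\}.
\]

\begin{lemma}[Coercivity]\label{coer}
\textup{(i)} There are $c,C>0$ such that, for small $|\ep|$, all $\psi\in\cG_\ka$ and all $r\in H^1$,
\[
\ip{Lr}r\ge c\|r\|_{H^1}^2-C\ip{\sigma\psi}r^2-C\sum_{a=1}^6\ip{Z_a\psi}r^2 .
\]

\textup{(ii)} For each $\eta>0$ there are $c(\eta),\ep(\eta)>0$ such that, if $|\ep|\le\ep(\eta)$, $w\in H^1$, $Q(w)\le Q_\ka$ and $\dist_{L^2}(w,\cO_\ka)\ge\eta$, then $E(w)\ge c(\eta)K(w)$.
\end{lemma}

\begin{proof}
(i) The inequality is stable under small changes of $\ka$ and $\psi$, so let $\ka=1/2$. Suppose $\ip{\sigma\psi}r=0=\ip{Lr}r$. By \eqref{morse}, $Lr$ is a multiple of $\sigma\psi$. By \eqref{taylor} and Lemma \ref{nondeg}, $r$ lies in the span of the $Z_a\psi$. Thus $L$ is positive on the orthogonal complement of $\sigma\psi,Z_1\psi,\dots,Z_6\psi$. It is a compact perturbation of a coercive form, so it is coercive there. This implies (i).

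(ii) Otherwise there are $\ka_n\to1/2$ and $w_n$ as in the statement with $E(w_n)/K(w_n)\to0$. Dilate so that $K(w_n)=2Q_{1/2}$. By \eqref{minprob}, $Q_{\ka_n}\to Q_{1/2}$. Hence $w_n$ is a minimizing sequence for \eqref{minprob} at $\ka=1/2$, and $Q(w_n)\to Q_{1/2}$. Lemma \ref{minimizers} gives $\dist_{L^2}(w_n,\cO_{\ka_n})\to0$ along a subsequence, a contradiction.
\end{proof}

\section{Scattering criterion}\label{sec.crit}

In this section $\ka$ is fixed with $0<|\ep|\le1/2$, and constants may depend on it. Let $\cN$ be the set of $\phi\in H^1$ with $Q(\phi)<Q_\ka$ whose global solution does not belong to $L^3(\R^4\times\R)$. This set is invariant under the flow, translations and dilations. Recall the definition \eqref{defV} of $\cV$.

\begin{theorem}\label{criterion}
Suppose there is a bounded Borel function $\cB:\cN\to\R$, invariant under translations and dilations, such that for every solution in $\cN$ the map $t\mapsto\cB(u(t))$ is $C^1$ and
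\begin{equation}\label{lyap}
\cV(u(t))+\frac d{dt}\cB(u(t))>0\qquad\text{for all }t .
\end{equation}
Then every $L^2$ solution with $Q(u)<Q_\ka$ is global and satisfies $\|u\|_{L^3_{tx}}\le C(\ka,Q(u))$.
\end{theorem}

Let $m_c>0$ be the supremum of those $m$ for which the solutions with $Q\le m$ have uniformly bounded $L^3_{tx}$ norms. For the rest of the section we assume, for contradiction, that $m_c<Q_\ka$.

\subsection{Minimal solutions}

\begin{proposition}\label{PS}
Let $u_n$ be solutions with $\limsup Q(u_n)\le m_c$, whose $L^3_{tx}$ norms on $t\ge0$ and on $t\le0$ both tend to infinity. Then, after translations and dilations, a subsequence of $u_n(0)$ converges in $L^2$ to a function of mass $m_c$.
\end{proposition}

\begin{proof}
We use the linear profile decomposition \cite[Theorem 3.4]{IKN}, which holds for every $\ka>0$. Along a subsequence,
\[
u_n(0)=\sum_{j\le J}\phi_n^j+r_n^J,\qquad\phi_n^j=g_n^j\big[e^{i\Gamma^{-1}x\cdot\xi_n^j}U(t_n^j)\phi^j\big].
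\]
Here $g_n^j$ is a translation composed with a dilation, the masses decouple, and
\[
\lim_J\limsup_n\|U(t)r_n^J\|_{L^3_{tx}}=0 .
\]
We have $|U(t)\phi^j_n|=\mathcal T_n^j|U(\cdot)\phi^j|$, where $\mathcal T_n^j$ is the isometry of $L^3_{tx}$ induced by the corresponding affine change of variables. The parameters are asymptotically orthogonal, which gives
\begin{equation}\label{orth}
\|(\mathcal T_n^ja)(\mathcal T_n^{j'}a')\|_{L^{3/2}_{tx}}\to0\qquad\text{for }j\ne j'\text{ and }a,a'\in L^3_{tx}.
\end{equation}
Convergent parameters can be absorbed into the profiles. So we may assume that $\xi_n^j\equiv0$ or $|\xi^j_n|\to\infty$, and that $t_n^j\equiv0$ or $t_n^j\to\pm\infty$.

Let $v_n^j$ be the solution with data $\phi_n^j$. We claim that, unless $\xi_n^j\equiv0$ and $Q(\phi^j)=m_c$, this solution is global for large $n$ and
\begin{equation}\label{approx}
|v_n^j|=\mathcal T_n^ja^j+o(1)\quad\text{in }L^3_{tx}
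\end{equation}
for some $a^j\in L^3_{tx}$. If $|\xi_n^j|\to\infty$, approximate $\widehat{\phi^j}$ by compactly supported functions and apply Lemma \ref{nonres}. This gives \eqref{approx} with $a^j=|U(\cdot)\phi^j|$. If $\xi_n^j\equiv0$ and $Q(\phi^j)<m_c$, let $v^j$ be the solution with $v^j(t_n^j)-U(t_n^j)\phi^j\to0$ in $L^2$. It belongs to $L^3_{tx}$ by the definition of $m_c$, and stability gives \eqref{approx} with $a^j=|v^j|$.

Suppose the exceptional case never occurs. By the small data theory, $\|a^j\|_{L^3_{tx}}\lesssim\|\phi^j\|_2$ for all but finitely many $j$. Let $\widetilde u_n^J=\sum_{j\le J}v_n^j+U(t)r_n^J$. By \eqref{orth} and \eqref{approx}, $\limsup_n\|\widetilde u_n^J\|_{L^3_{tx}}$ is bounded uniformly in $J$. For the same reason, $\widetilde u^J_n$ solves \eqref{sys} with an error that tends to zero in $L^{3/2}_{tx}$ as $n\to\infty$ and then $J\to\infty$. It has the same data as $u_n$, and it is bounded in $L^\infty_tL^2_x$ by the Strichartz estimates. Proposition \ref{LWP}(ii) then bounds $u_n$ in $L^3_{tx}$, a contradiction.

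So there is a single profile, it has mass $m_c$ and $\xi_n\equiv0$, and the remainder tends to zero in $L^2$. If $t_n\to\pm\infty$, then $U(t)u_n(0)\to0$ in $L^3_{tx}$ on a half-line, which again contradicts the hypothesis. Hence $t_n\equiv0$.
\end{proof}

Let $\mathcal A$ be the set of data of mass $m_c$ whose maximal solutions have infinite $L^3_{tx}$ norm in both time directions. By Propositions \ref{PS} and \ref{LWP}, $\mathcal A$ is nonempty, closed, and compact modulo translations and dilations.

For $\phi\in L^2\setminus\{0\}$ we define a scale $\la(\phi)>0$ and a center $y(\phi)\in\R^4$ by
\[
Q(e^{\Delta/\la^2}\phi)=\tfrac12Q(\phi),\qquad
\int\frac{\la(x-y)}{\sqrt{1+\la^2|x-y|^2}}\,|e^{\Delta/\la^2}\phi|^2dx=0 .
\]
The first expression is strictly increasing in $\la$. The second is, up to sign, the gradient of a strictly convex coercive function of $y$. So both equations have unique nondegenerate solutions. These depend continuously on $\phi$ and are equivariant under translations and dilations. It follows that
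\[
X=\{\phi\in\mathcal A:\ \la(\phi)=1,\ y(\phi)=0\}
\]
is a nonempty compact subset of $L^2$.

Let $u$ be a solution in $\mathcal A$, and write $\la(t)=\la(u(t))$ and $y(t)=y(u(t))$. The mass is constant, and $(t,\la)\mapsto e^{\Delta/\la^2}u(t)$ is $C^1$ with values in $L^2$. The implicit function theorem, the compactness of $X$ and scaling give
\begin{equation}\label{speeds}
|\la'(t)|\lesssim\la(t)^3,\qquad|y'(t)|\lesssim\la(t).
\end{equation}
Solutions starting in $X$ exist on a common time interval with uniformly bounded Strichartz norms. Hence the rescaled time $s=\int_0^t\la^2$ runs over all of $\R$. On every interval $J$ of $s$-length between $1$ and $2$,
\begin{equation}\label{unit}
\la(t)\sim\la_J,\qquad|y(t)-y_J|\lesssim\la_J^{-1},\qquad\|u\|_{L^3_{tx}(J)}+\|u\|_{L^2_tL^4_x(J)}\lesssim1,
\end{equation}
where $\la_J,y_J$ are the values at the left endpoint. The formula
\[
\Phi_s(u(0))=\la(t)^{-2}u\big(y(t)+\cdot/\la(t),\,t\big)
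\]
defines a continuous flow on $X$.

\subsection{A long-time Strichartz estimate}
The next two lemmas adapt arguments of \cite{Do1,IKN}. For a solution in $\mathcal A$ and a compact interval $I$ of $s$-length at least one, put
\[
H=H(I)=\int_I\la^3dt=\int_I\la\,ds,\qquad
A(N)=\|u_{>N}\|_{L^\infty_tL^2_x(I)}+\|u_{>N}\|_{L^2_tL^4_x(I)} .
\]

\begin{lemma}\label{LTS}
For every $\eta>0$ and $N>0$,
\begin{equation}\label{rec}
A(N)\le C\inf_{t\in I}\|u_{>N}(t)\|_2+\eta A(N/4)+C_\eta\Big(\frac HN\Big)^{1/2}\min\{1,A(N/16)\}.
\end{equation}
Moreover $A(N)\lesssim1+(H/N)^{1/2}$. The constants do not depend on $u$ or $I$.
\end{lemma}

\begin{proof}
By the Strichartz estimate it suffices to bound $f(u)_{>N}$ in $L^2_tL^{4/3}_x$. Since $f(u_{\le N/4})_{>N}=0$, it is enough to bound $|u_{>N/4}|(|u|+|u_{\le N/4}|)$ in that space. The set $\{\phi_{\le M}:\phi\in X,\ 0<M\le\infty\}$ is precompact in $L^2$. So for any $\eta'>0$ there is $R$ such that
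\[
|u|+|u_{\le N/4}|\le a+R\la^2\mathbf 1_{|x-y|\le R/\la},\qquad\|a\|_{L^\infty_tL^2_x}\le\eta'.
\]
The contribution of $a$ is $O(\eta'A(N/4))$.

Divide $I$ into intervals $J$ as in \eqref{unit}, so that $\sum_J\la_J\sim H$. By H\"older's inequality, the contribution of the second term on $J$ is at most $C_R\la_J\|u_{>N/4}\|_{L^2(B_J\times J)}$, where $B_J$ is a ball of radius $CR/\la_J$. The local smoothing estimate \cite{CS} and Duhamel's formula give
\[
\|u_{>N/4}\|_{L^2(B_J\times J)}\lesssim\Big(\frac R{\la_JN}\Big)^{1/2}\Big(\|u_{>N/4}\|_{L^\infty_tL^2_x(J)}+\|f(u)_{>N/4}\|_{L^1_tL^2_x(J)}\Big).
\]
The last norm is $\lesssim\|u_{>N/16}\|_{L^2_tL^4_x(J)}\|u\|_{L^2_tL^4_x(J)}$. So the bracket is $\lesssim\min\{1,A(N/16)\}$. Summing squares over $J$ proves \eqref{rec}.

Finally, $M=\sup_NA(N)/(1+(H/N)^{1/2})$ is finite because $I$ is compact. Taking $\eta=1/4$ in \eqref{rec} gives $M\le C+M/2$.
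\end{proof}

\begin{lemma}\label{nocascade}
The ratio $H(I)/\sup_I\la$ is unbounded as $u$ and $I$ vary.
\end{lemma}

\begin{proof}
First, there is a solution in $\mathcal A$ whose scale is bounded for $s\ge0$. Indeed, suppose the solution with data $\phi\in X$ does not have this property. Choose $s_n\to\infty$ with $\la(s_n)=\max_{[0,s_n]}\la$. A limit point of $\Phi_{s_n}\phi$ has $\la\le1$ for $s\le0$, and we reverse time.

Suppose now that the ratio is bounded. For the solution just found, $\int_0^\infty\la\,ds<\infty$, and so $\la\to0$ by \eqref{speeds}. Let $I$ increase to the whole forward lifespan. By Lemma \ref{LTS}, $A(N)$ stays finite. By compactness, the infimum in \eqref{rec} tends to zero. Since $A(N/4)\lesssim A(N/16)$, we obtain $A(N)\le C\eta A(N/16)$ for all $N\ge N(\eta)$. Taking $\eta$ small and iterating gives $A(N)\lesssim N^{-3}$ for large $N$.

So $u$ is bounded in $H^2$ for $s\geq0$. As $\la\to0$, compactness and interpolation give $K(u(t))\to0$. Hence $E(u)=0$, which is impossible by \eqref{GN} because $0<m_c<Q_\ka$.
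\end{proof}

\subsection{An invariant measure}

\begin{proposition}\label{measure}
There is a $\Phi$-invariant Borel probability measure $\mu$ on $X$ such that $\int_X\|\nabla\phi\|_2^2\,d\mu(\phi)<\infty$.
\end{proposition}

\begin{proof}
Fix $R\ge1$. By Lemma \ref{nocascade}, choose $\phi\in X$ and an interval $I=\{0\le s\le S\}$ for which $H/\sup_I\la$ is as large as we wish in terms of $R$. In particular $S\ge R^2$. Below, $o(1)$ refers to the limit $H/\sup_I\la\to\infty$, and implicit constants do not depend on $R$.

\smallskip
\noindent\emph{Step 1: frequency truncation.} Let $N=H$, $v=u_{\le N}$ and $\cE=f(u)_{\le N}-f(v)$. We claim that
\begin{equation}\label{trunc}
\|\nabla v\|_{L^\infty_tL^2_x}+\int_I\!\int|\cE|\,(|\nabla v|+\la|v|)\,dx\,dt=o(1)\,H .
\end{equation}
For $0<\theta\le1/4$ write $u=l+h$ with $l=u_{\le\theta N}$. For fixed $\theta$, compactness gives $\|h\|_{L^\infty_tL^2_x}=o(1)$. Since $\|\nabla v\|_2\lesssim\theta N+N\|h\|_2$ and $\theta$ is arbitrary, this handles the first term.

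Summing the bound of Lemma \ref{LTS} over dyadic frequencies, and using \eqref{unit}, we find
\[
\|\nabla v\|_{L^2_tL^4_x}+\|\la v\|_{L^2_tL^4_x}\lesssim N,\qquad
\|\nabla l\|_{L^2_tL^4_x}\lesssim\theta^{1/2}N,\qquad\|h\|_{L^2_tL^4_x}\lesssim\theta^{-1/2}.
\]
In $\cE$ the terms quadratic in $l$ cancel. The mixed terms are commutators of the cutoff with multiplication by $l$ or $\overline l$. Therefore
\[
\|\cE\|_{L^2_tL^{4/3}_x}\lesssim\big(N^{-1}\|\nabla l\|_{L^2_tL^4_x}+\|h\|_{L^2_tL^4_x}\big)\|h\|_{L^\infty_tL^2_x}=o(1),
\]
and \eqref{trunc} follows.

\smallskip
\noindent\emph{Step 2: flattening the scale.} For $s\in[0,S]$ set
\[
\tl(s)=\max\Big\{\min_{I'}\la:\ I'\subset[0,S]\text{ a closed interval},\ s\in I',\ |I'|\ge R^2\Big\},
\]
and let $\tl=0$ elsewhere. By \eqref{speeds}, $e^{-CR^2}\la\le\tl\le\la$ on $[0,S]$. Enlarging an interval $I'$ shows that
\[
\tl(s')\ge\min\Big\{\tl(s),\ \min_{[s,s']}\la\Big\},
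\]
and likewise with $s$ and $s'$ exchanged. Hence $\log\tl$ is Lipschitz in $s$, uniformly in $R$, and $\tl$ is locally constant wherever $\tl<\la$. In the original time variable this gives $|\tl'|\lesssim\tl^3$ almost everywhere.

Every component of a set $\{\tl>b\}$, $b>0$, has length at least $R^2$. By the coarea formula, the total variation of $\tl$ on $\R$ satisfies
\begin{equation}\label{TV}
\operatorname{Var}\tl\le\frac2{R^2}\int\tl\,ds .
\end{equation}

\smallskip
\noindent\emph{Step 3: a Morawetz estimate.} Let $\varphi$ be a smooth convex radial function, equal to $|x|^2/2$ for $|x|\le1$ and affine in $|x|$ for $|x|\ge2$. Put $\nu=\tl/R$, $z=\nu(x-y)$ and
\[
M(t)=\int(\nabla\varphi)(z)\cdot\mathbf p(v)\,dx,\qquad
\cD(t)=\sum_{a,b,j}\gamma_j\int(\partial_a\partial_b\varphi)(z)\re(\partial_a\overline v_j\,\partial_bv_j)\,dx .
\]
Then $|M|\lesssim\|\nabla v\|_2$. The time derivative of the weight is $\nabla^2\varphi(z)(\nu'z/\nu-\nu y')$. The matrix $\nabla^2\varphi$ is bounded and nonnegative, and $\nabla^2\varphi(z)z$ vanishes for $|z|\ge2$.

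The function $v$ solves \eqref{sys} with the additional forcing term $-\cE$. So \eqref{local}, \eqref{speeds} and the Cauchy--Schwarz inequality give
\[
M'\ge2\nu\cD-C\nu^3-C\nu\|v\|_3^3-C\Big(\frac{|\nu'|}\nu+\nu\la\Big)\cD^{1/2}-C\int|\cE|(|\nabla v|+\nu|v|)\,dx .
\]
By Young's inequality, the term containing $\cD^{1/2}$ is at most $\nu\cD+C\nu\la^2+C|\nu'|^2\nu^{-3}$. By Step 2, $|\nu'|^2\nu^{-3}\lesssim R|\tl'|$. We multiply by $R$, integrate over $I$, and use \eqref{unit} and \eqref{trunc}. This yields
\[
\int_I\tl\,\cD\,dt\lesssim\int\tl\,ds+R^2\operatorname{Var}\tl+o(1)RH .
\]
Recall \eqref{TV} and $H\le e^{CR^2}\int\tl\,ds$. If $H/\sup_I\la$ is large enough, we conclude that
\begin{equation}\label{mor}
\int\tl\,\frac{\cD}{\la^2}\,ds\le C\int\tl\,ds,
\end{equation}
with $C$ independent of $R$. Since $\nu\le\la/R$, we also have
\begin{equation}\label{Dlower}
\frac{\cD}{\la^2}\gtrsim\int_{|x|\le R}\big|\nabla(\Phi_s\phi)_{\le N/\la}\big|^2dx,\qquad\text{with }N/\la\ge R .
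\end{equation}

\smallskip
\noindent\emph{Step 4: passing to the limit.} We follow the Krylov--Bogolyubov construction. Let $\mu_R$ be the image of the probability measure $\tl\,ds/\int\tl\,ds$ under $s\mapsto\Phi_s\phi$. Let $\mu$ be a weak limit of $\mu_R$ along a sequence $R\to\infty$. For $g\in C(X)$ and $s_0\in\R$, \eqref{TV} gives
\[
\Big|\int(g\circ\Phi_{s_0}-g)\,d\mu_R\Big|\le2|s_0|R^{-2}\sup|g| .
\]
So $\mu$ is invariant.

Let $(g_i)$ be a real orthonormal basis of $L^2(\R^4;(\C^2)^4)$ consisting of test functions. For fixed $n$, the function $\sum_{i\le n}\ip\phi{\dv g_i}^2$ is continuous on $X$. By Bessel's inequality, \eqref{mor} and \eqref{Dlower}, its $\mu$-integral is bounded independently of $n$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The measure $\mu$ is carried by the invariant set $X\cap H^1\subset\cN$. The functional $\cV$ is translation invariant, is homogeneous of degree two under dilations, and satisfies $|\cV|\lesssim K$ on this set. Integrating \eqref{lyap} over one unit of rescaled time gives
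\[
\int_0^1\cV(\Phi_s\phi)\,ds+\cB(\Phi_1\phi)-\cB(\phi)>0,\qquad\phi\in X\cap H^1 .
\]
By Fubini's theorem and invariance, $\int\cV\,d\mu>0$.

On the other hand, let $\vartheta\in C_c^\infty(\R^4)$ be a scalar function equal to one near the origin. On $\mathcal A\cap H^1$ we have $E\sim K$ by \eqref{GN}. For $R\ge1$ define
\[
\mathcal M_R(u)=\iint\mathbf b(x-x')\cdot\mathbf p(x)\rho(x')\,dx\,dx',\qquad
\mathbf b(x)=x\,\vartheta\big(E(u)^{1/2}x/R\big).
\]
This functional is $O(R)$, and it is invariant under translations and dilations. Since $E$ is conserved, \eqref{local} shows that its time derivative is
\[
\mathcal W_R(u)=\sum_{a,b}\iint(\partial_b\mathbf b_a)(x-x')\big[T_{ab}(x)\rho(x')-2\mathbf p_a(x)\mathbf j_b(x')\big]dx\,dx',
\]
where the Laplacian in $T_{ab}$ is moved onto the weight. The argument used above for $\cB$ gives $\int\mathcal W_R\,d\mu=0$.

Now $|\mathcal W_R|\lesssim K$ uniformly in $R\ge1$, and pointwise
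\[
\lim_{R\to\infty}\mathcal W_R=(2K-4P)Q-2\cP\cdot\cJ=2m_c\cV .
\]
By Proposition \ref{measure} and dominated convergence, $\int\cV\,d\mu=0$. This contradiction shows that $m_c\ge Q_\ka$.
\end{proof}

\section{Proof of the main result}\label{sec.main}

We now construct the functional $\cB$ of Theorem \ref{criterion} for small $\ep\ne0$. In this section all constants are independent of $\ep$ and of the solution. The letters $\la,y,s$ will denote new modulation parameters.

\subsection{The frame of zero momentum}
Let $u$ be a solution in $\cN$ and let $\xi=\cP(u)/Q(u)$, which is constant in time. Define $w$ by
\[
u(x,t)=e^{i\sigma(x\cdot\xi-t|\xi|^2)}w(x-2t\xi,t).
\]
Then $Q(w)=Q(u)$ and $\cP(w)=0$. Using $\Gamma\sigma=1+\ep\Pi$ we find
\begin{equation}\label{eqw}
i\partial_tw=-\Gamma\Delta w-f(w)+2\Pi\,k_0\cdot Dw+\beta_0\Pi w,\qquad k_0=\ep\xi,\quad\beta_0=2\ep|\xi|^2 .
\end{equation}
Also,
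\[
E(u)=E(w)+2\xi\cdot\cJ(w)+|\xi|^2\ip{\Gamma\sigma^2w}w,\qquad\cJ(u)=\cJ(w)+\xi\ip{\Gamma\sigma^2w}w .
\]
Therefore
\begin{equation}\label{Vw}
\cV(u)=E(w)+\ip{\Pi w}{k_0\cdot Dw}.
\end{equation}

Since $u\notin L^3_{tx}$, the hypotheses of Lemma \ref{nonres} fail at every time. Thus, for all $t$ and $R$,
\begin{equation}\label{detune}
\|\mathbf 1_{|D|>R}\,w(t)\|_2\le\eta_0\quad\Longrightarrow\quad|\beta_0|\le2R^2/c_0 .
\end{equation}
In particular $|\beta_0|\lesssim K(w)$. As $|k_0|^2=|\ep||\beta_0|/2$, it follows that
\begin{equation}\label{drift}
|\ip{\Pi w}{k_0\cdot Dw}|\lesssim|\ep|^{1/2}K(w).
\end{equation}
By Lemma \ref{coer}(ii), $\cV$ is then positive unless $w$ is close to $\cO_\ka$.

We use the standard modulation argument \cite{We}. There is $\eta_1>0$ such that each $w$ in the tube $\dist_{L^2}(w,\cO_\ka)<\eta_1$ has a unique nearest point in $\cO_\ka$. Accordingly we write
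\[
w=e^{i\sigma\theta}\la^2z(\la(\cdot-y)),\qquad z=\psi+r,\qquad\psi\in\cG_\ka,\qquad\ip r{Z_a\psi}=0\quad(1\le a\le6),
\]
where $\|r\|_2=\dist_{L^2}(w,\cO_\ka)$. The parameters are $C^1$ in time, because they are determined by pairings of $w$ with Schwartz functions. Put
\[
k=k_0/\la,\qquad\beta=\beta_0/\la^2,\qquad ds=\la^2dt .
\]
For small $\eta_1$ we have $\ip{\nabla z}{\nabla\psi}\gtrsim1$, and \eqref{detune} applies with $R=C\la$. So in the tube
\begin{equation}\label{sizes}
\la^2\lesssim K(w),\qquad|\beta|\le C_0,\qquad|k|^2=\tfrac12|\ep||\beta| .
\end{equation}

Equation \eqref{eqw} becomes
\begin{equation}\label{eqz}
\partial_sr=-iW+\sum_{a=1}^6m_aZ_az,\qquad W=Lr-f(r)+2\Pi\,k\cdot Dz+\beta\Pi z,
\end{equation}
where $(m_1,\dots,m_4)=\la\,\partial_sy$, $m_5=1-\partial_s\theta$ and $m_6=-\partial_s\la/\la$. In particular $\partial_sk=m_6k$ and $\partial_s\beta=2m_6\beta$. The orthogonality conditions give the linear system
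\[
\sum_am_a\ip z{Z_aZ_b\psi}=\ip{-iW}{Z_b\psi},\qquad1\le b\le6 .
\]
At $r=0$ its matrix is minus the Gram matrix of the $Z_a\psi$, which is invertible. For small $\eta_1$ it therefore defines $m=m(r,k,\beta)$ as a smooth function on the set $\|r\|_2<\eta_1$, $|k|\le1$, $|\beta|\le C_0$. This function and its first two derivatives are bounded, and $m(0,0,0)=0$. Since $\psi$ is even, we have the following symmetry:
\begin{equation}\label{parity}
(r,k)\mapsto(r(-\,\cdot),-k)\quad\text{reverses the signs of $m_1,\dots,m_4$ and preserves $m_5,m_6$.}
\end{equation}

\subsection{A corrected virial estimate}
Apply Lemma \ref{coer}(i) to $ib$ with $b$ real and odd. It shows that $L_-$ is uniformly coercive on odd functions. We may thus define
\[
\alpha=\frac{\ip{L_-^{-1}\Pi\partial_1\psi}{\partial_1\psi}}{\ip{L_-^{-1}\partial_1\psi}{\partial_1\psi}},\qquad
\chi=L_-^{-1}(\Pi-\alpha)\,k\cdot\nabla\psi,\qquad\varrho=2i\chi .
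\]
The number $\alpha$ is bounded. The function $\chi$ is real, odd and linear in $k$, and it is $O(|k|)$ in every Schwartz seminorm. By the choice of $\alpha$ and radial symmetry, $\chi$ is orthogonal to $\nabla\psi$. Hence both $\chi$ and $\varrho$ are orthogonal to every $Z_a\psi$, and
\begin{equation}\label{rho}
L\varrho=-2(\Pi-\alpha)\,k\cdot D\psi,\qquad\ip{k\cdot D\psi}\varrho=0 .
\end{equation}
One may think of $\psi+\varrho$ as the first-order response of the ground state to the drift. The function $\varrho$ is unchanged under $(x,k)\mapsto(-x,-k)$. By \eqref{parity}, $k\mapsto m_a(\varrho,k,\beta)$ is then odd for $a\le4$ and even for $a=5$. Consequently
\begin{equation}\label{mrho}
|m_a(\varrho,k,\beta)|\lesssim|k|\quad(a\le4),\qquad|m_5(\varrho,k,\beta)|\lesssim|k|^2+|\beta| .
\end{equation}

Let $\zeta$ be the component of $\Pi\psi$ orthogonal to $\sigma\psi$ in $L^2$. It is real and radial, and $i\zeta$ is orthogonal to every $Z_a\psi$. Since both components of $\psi$ are nonzero, $\ip{\Pi\psi}\zeta=\|\zeta\|_2^2\gtrsim1$. Our two corrections are
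\[
B_1=-2\ip r\chi,\qquad B_2=-\beta\ip r{i\zeta}.
\]
We also set $h=r-\varrho$ and $\mathsf q=Q(\psi)-Q(u)>0$.

\begin{proposition}\label{key}
There are $\eta,c,C>0$, with $2\eta<\eta_1$, such that for small $|\ep|$ and at all times when $\|r\|_2\le\eta$,
\begin{align}
\la^{-2}\cV(u)+\partial_sB_1&\ge\tfrac12\mathsf q+c\|h\|_{H^1}^2-C|\ep|\beta^2,\label{key1}\\
\partial_sB_2&\ge c\beta^2-C\|h\|_{H^1}^2 .\label{key2}
\end{align}
\end{proposition}

\begin{proof}
We start with \eqref{key1}. By \eqref{taylor},
\[
E(z)=\mathsf q+\ip{Lr}r-2P(r).
\]
Since $z$ has zero momentum, \eqref{rho} gives
\[
\ip{\Pi z}{k\cdot Dz}=\ip{(\Pi-\alpha)z}{k\cdot Dz}=-\ip{L\varrho}r+\ip{(\Pi-\alpha)r}{k\cdot Dr}.
\]
From \eqref{eqz} and the orthogonality of $\chi$,
\begin{equation}\label{dB1}
\partial_sB_1=-\ip W\varrho+2\sum_am_a\ip r{Z_a\chi}-2m_6\ip r\chi .
\end{equation}
In the first term we use $\ip{\Pi\psi}\varrho=0$ and $\ip{2\Pi\,k\cdot D\psi}\varrho=-\ip{L\varrho}\varrho$, the latter by \eqref{rho}. When we add the three identities and recall \eqref{Vw}, the quadratic terms form a complete square:
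\begin{equation}\label{square}
\la^{-2}\cV(u)+\partial_sB_1=\mathsf q+\ip{Lh}h-2P(r)+\cR(r).
\end{equation}
Here, with $m=m(r,k,\beta)$,
\[
\cR(r)=\ip{(\Pi-\alpha)r}{k\cdot Dr}+\ip{f(r)-2\Pi\,k\cdot Dr-\beta\Pi r}\varrho+2\sum_am_a\ip r{Z_a\chi}-2m_6\ip r\chi .
\]

A direct bound at $r=\varrho$ would leave terms of order $|k|^3$, which are not controlled by $\beta^2$. But $\varrho$ is purely imaginary, while $f(\varrho)$, $D\varrho$, $\chi$ and $Z_a\chi$ for $a\ne5$ are real. Hence $P(\varrho)=0$ and, by \eqref{mrho},
\[
\cR(\varrho)=-\beta\ip{\Pi\varrho}\varrho+2m_5(\varrho,k,\beta)\ip\varrho{i\sigma\chi}=O(|k|^4+|k|^2|\beta|).
\]
Next, $m$ is Lipschitz and vanishes at the origin, so
\[
|\cR(r)-\cR(\varrho)|\lesssim|k|\big(\|h\|_{H^1}+|k|+|\beta|\big)\|h\|_{H^1}.
\]
Expanding the cubic form $P$ around $\varrho$ and using \eqref{GN},
\[
|P(r)|\lesssim|k|^2\|h\|_{H^1}+(|k|+\|h\|_2)\|h\|_{H^1}^2 .
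\]

The function $h$ is orthogonal to every $Z_a\psi$, and
\[
2\ip{\sigma\psi}h=2\ip{\sigma\psi}r=-\mathsf q-Q(r).
\]
In particular $\mathsf q\lesssim\eta$, and Lemma \ref{coer}(i) gives
\[
\ip{Lh}h\ge c\|h\|_{H^1}^2-C\big(\eta\,\mathsf q+\|h\|_2^4+|k|^4\big).
\]
Since $\|h\|_2\lesssim\eta+|k|$, we may fix $\eta$ small and apply Young's inequality. For small $|\ep|$, the right side of \eqref{square} is then at least
\[
\tfrac12\mathsf q+c\|h\|_{H^1}^2-C\big(|k|^4+|k|^2|\beta|+|k|^2\beta^2\big).
\]
By \eqref{sizes}, the last bracket is $O(|\ep|\beta^2)$. This proves \eqref{key1}.

We turn to \eqref{key2}. From \eqref{eqz}, the orthogonality of $i\zeta$ and $\ip{\Pi\,k\cdot D\psi}\zeta=0$,
\begin{equation}\label{dB2}
\partial_sB_2=\beta^2\|\zeta\|_2^2+\beta\,\mathcal S(r),
\end{equation}
where
\[
\mathcal S(r)=\ip{Lr-f(r)+2\Pi\,k\cdot Dr+\beta\Pi r}\zeta+\sum_am_a\ip r{Z_a(i\zeta)}-2m_6\ip r{i\zeta}.
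\]
The function $\mathcal S$ is Lipschitz in $r\in L^2$. Since $\varrho$ is odd and $\zeta$ is even, \eqref{mrho} yields
\[
\mathcal S(\varrho)=\ip{-f(\varrho)+2\Pi\,k\cdot D\varrho}\zeta+\sum_{a\le4}m_a(\varrho,k,\beta)\ip\varrho{i\partial_a\zeta}=O(|k|^2).
\]
So $\partial_sB_2\ge\beta^2\|\zeta\|_2^2-C|\ep|\beta^2-C|\beta|\|h\|_2$, and \eqref{key2} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The case $\ka=1/2$ is contained in \cite{IKN}, so let $\ep\ne0$. Take $\eta$ from Proposition \ref{key}. Let $\Theta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a small $\delta_0>0$ to be chosen, define
\[
\cB(u)=\Theta\big(Q(r)/\eta^2\big)\,(B_1+\delta_0B_2)
\]
when $w$ is in the tube, and $\cB(u)=0$ otherwise.

The function $w(t)$ differs from $e^{-i\sigma x\cdot\xi}u(t)$ only by a translation and a rotation $e^{i\sigma\theta}$. So $\psi$, $r$, $k$ and $\beta$ depend only on $u(t)$, and they do not change when $u(t)$ is translated or dilated. Thus $\cB$ is a well-defined invariant functional on $\cN$. It is continuous in $H^1$, and it is bounded by \eqref{sizes}.

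Since $Q(r)=-\mathsf q-2\ip{\sigma\psi}r$, the functional $\cB$ is $C^1$ along solutions, and \eqref{eqz} gives $|\partial_sQ(r)|\lesssim1$. By \eqref{dB1} and \eqref{dB2}, throughout the tube
\[
|B_1|+|\partial_sB_1|\lesssim|k|\lesssim|\ep|^{1/2},\qquad|B_2|+|\partial_sB_2|\lesssim1 .
\]
Together with \eqref{sizes}, this shows that at all times
\begin{equation}\label{crude}
\Big|\frac d{dt}\cB(u)\Big|\le C(\eta)\big(|\ep|^{1/2}+\delta_0\big)K(w).
\end{equation}

Suppose first that $w$ is outside the tube, or that $Q(r)>\eta^2$. Then $\dist_{L^2}(w,\cO_\ka)\ge\eta/2$. By Lemma \ref{coer}(ii), \eqref{Vw}, \eqref{drift} and \eqref{crude},
\[
\cV(u)+\frac d{dt}\cB(u)\ge\Big(c(\eta/2)-C(\eta)\big(|\ep|^{1/2}+\delta_0\big)\Big)K(w).
\]
Suppose next that $w$ is in the tube and $Q(r)\le\eta^2$. Then Proposition \ref{key} gives
\[
\la^{-2}\Big(\cV(u)+\frac d{dt}\cB(u)\Big)\ge\tfrac12\mathsf q+(c-C\delta_0)\|h\|_{H^1}^2+(c\delta_0-C|\ep|)\beta^2 .
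\]
We fix $\delta_0$ small and then $\ep_0$ small, so that both right-hand sides are positive for $0<|\ep|<\ep_0$. These choices do not depend on the solution. In particular they do not depend on $\mathsf q$.

So \eqref{lyap} holds. Theorem \ref{criterion} gives the space-time bound, and Proposition \ref{LWP} gives scattering in $L^2$. If $u_0\in H^1$, split $\R$ into finitely many intervals on which $\|u\|_{L^3_{tx}}$ is small. The Strichartz estimates and
\[
\|\nabla f(u)\|_{L^{3/2}_{tx}}\lesssim\|u\|_{L^3_{tx}}\|\nabla u\|_{L^3_{tx}}
\]
then give $\nabla u\in L^3_{tx}$, and hence scattering in $H^1$. \qed

\section{Traveling waves below the ground state}\label{sec.tw}

In this section we prove Theorem \ref{counter}. Fix $\ka\ne1/2$ and $0<\delta\le1/2$. We also allow $\tau=0$ in \eqref{Ftau}, with $G_0=\delta|z|^3s(z)^2$. Note that
\begin{equation}\label{Gtau}
0\le G_\tau\le G_0\le G_\tau+\delta\tau^2|z|^3 .
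\end{equation}
The idea is to compare two ranges of small speeds. Waves with $c\ll\tau$ do not feel $G_\tau$ to leading order, whereas waves with $c\gg\tau$ feel $G_0$. The transition between the two forces the mass to drop below $Q_\ka$.

\subsection{The structural hypotheses}
The function $F_\tau$ is homogeneous of degree three, smooth away from the origin, and invariant under $e^{i\sigma\theta}$. So the nonlinearity in \eqref{sysF} vanishes at the origin, has Lipschitz first derivatives, is a gradient, and conserves $Q$. These properties give (H1)--(H5) of \cite{NP}.

Write $\overline z_1^2z_2=ge^{i\varphi}$ with $g=|z_1|^2|z_2|\le|z|^3$. Then
\[
G_\tau\le\delta g\sin^2\varphi\le g(1+\cos\varphi),
\]
so $|\re F_\tau(z)|\le g=F_\tau(|z_1|,|z_2|)$. This is (H6). Hypotheses (H7) and (H8) concern only $F_\tau$ and its gradient at real vectors. There $G_\tau$ and its gradient vanish, so they hold as for \eqref{sys}. For the same reason, the real solutions of the elliptic system are unchanged, and so are the ground states. By (H6), inequality \eqref{GN} holds with the same sharp constant for
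\[
P^\tau(\phi)=\re\int F_\tau(\phi).
\]

\subsection{The mass of a traveling wave}
For small $|c|$, the form $A_c=K+Q-c\,\cP_1$ is equivalent to the square of the $H^1$ norm. Let
\[
d_\tau(c)=\inf_{P^\tau(\phi)>0}\frac{A_c(\phi)^3}{27P^\tau(\phi)^2}
=\inf_{P^\tau(\phi)>0}\ \max_{t>0}\big(t^2A_c(\phi)-2t^3P^\tau(\phi)\big).
\]
The infimum is positive, and it is attained by the argument of Lemma \ref{minimizers}. Normalize a minimizer $\phi$ by $A_c(\phi)=3P^\tau(\phi)$. Its Euler--Lagrange equation then says that $e^{i\sigma t}\phi(x-cte_1)$ solves \eqref{sysF}. Stationarity under dilations gives $2K-c\,\cP_1=4P^\tau$. Hence
\[
d_\tau(c)=A_c(\phi)-2P^\tau(\phi)=Q(\phi)-\tfrac c2\cP_1(\phi).
\]

The function $d_\tau^{1/3}$ is an infimum of affine functions of $c$, so $d_\tau$ is locally Lipschitz. At points of differentiability, testing with $\phi$ at nearby speeds gives $d_\tau'(c)=-\cP_1(\phi)$. Therefore, for almost every small $c>0$,
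\begin{equation}\label{massformula}
\mathfrak e_\tau'(c)=\frac{2}{c^3}\big(Q_\ka-Q(\phi)\big),\qquad\text{where}\quad\mathfrak e_\tau(c)=\frac{d_\tau(c)-Q_\ka}{c^2}.
\end{equation}
It thus suffices to find small speeds $0<c'<c''$ with $\mathfrak e_\tau(c')<\mathfrak e_\tau(c'')$.

Given a positive ground state $\psi$, put
\[
W_0=\psi_1^2\psi_2,\qquad W_\delta=W_0+2\delta\,W_0^2/|\psi|^3 .
\]
We call $\theta\in H^1_{\mathrm{loc}}(\R^4;\R^2)$ \emph{admissible} if $\psi_j\nabla\theta_j\in L^2$ for $j=1,2$ and $W_0(\theta_2-2\theta_1)^2\in L^1$. For such $\theta$ let
\[
\mathcal I_\delta(\theta)=\sum_j\int\psi_j^2\big(\gamma_j|\nabla\theta_j|^2-\partial_1\theta_j\big)+\int W_\delta\,(\theta_2-2\theta_1)^2,
\]
and define $\mathcal I_0$ in the same way with $W_0$.

\begin{lemma}\label{expansion}
\textup{(i)} There are a sequence $c_n\downarrow0$, a positive ground state $\psi$ and an admissible $\theta$ such that $\liminf_n\mathfrak e_0(c_n)\ge\mathcal I_\delta(\theta)$.

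\textup{(ii)} For this $\psi$ and $\theta$, there is an admissible $\theta^*$ with $\mathcal I_0(\theta^*)<\mathcal I_\delta(\theta)$.

\textup{(iii)} For every $\tau>0$, $\limsup_{c\to0}\mathfrak e_\tau(c)\le\mathcal I_0(\theta^*)$.
\end{lemma}

\begin{proof}
(i) Let $c_n\downarrow0$ and let $\phi_n$ be normalized minimizers for $d_0(c_n)$. Testing with a ground state gives $d_0(c_n)\le Q_\ka$. Since $P^0\le P$, the $\phi_n$ form a minimizing sequence for \eqref{minprob} with $K+Q\to3Q_\ka$. By Lemma \ref{minimizers} we may assume that $\phi_n\to\psi$ in $H^1$, where $\psi$ is a positive ground state. By elliptic regularity, the convergence also holds in $C^1_{\mathrm{loc}}$.

Let $a_n=(|\phi_{n,1}|,|\phi_{n,2}|)$. Define $v_{n,j}$ by $\im(\overline\phi_{n,j}\nabla\phi_{n,j})=c_na_{n,j}v_{n,j}$, with $v_{n,j}=0$ where $a_{n,j}=0$. Then
\[
A_{c_n}(\phi_n)=A_0(a_n)+c_n^2X_n,\qquad X_n=\sum_j\int\big(\gamma_j|v_{n,j}|^2-a_{n,j}\,v_{n,j}\cdot e_1\big).
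\]
Let $Y_n=2c_n^{-2}(P(a_n)-P^0(\phi_n))$, which is the integral of a nonnegative function. Let $t_n=A_0(a_n)/(3P(a_n))$, so that $t_n\to1$. By \eqref{minprob} we have $t_n^2A_0(a_n)-2t_n^3P(a_n)\ge Q_\ka$. Hence
\[
Q_\ka\ge d_0(c_n)\ge t_n^2A_{c_n}(\phi_n)-2t_n^3P^0(\phi_n)\ge Q_\ka+c_n^2\big(t_n^2X_n+t_n^3Y_n\big).
\]
So $v_{n,j}$ is bounded in $L^2$, $Y_n$ is bounded, and $\liminf\mathfrak e_0(c_n)\ge\liminf(X_n+Y_n)$.

On any fixed ball and for large $n$, we can write $\phi_{n,j}=a_{n,j}e^{ic_n\theta_{n,j}}$ with $c_n\theta_{n,j}\to0$ uniformly. There $v_{n,j}=a_{n,j}\nabla\theta_{n,j}$, and the integrand of $Y_n$ equals $(W_\delta+o(1))(\theta_{n,2}-2\theta_{n,1})^2$. Subtract from $\theta_n$ the constant $(b_n,2b_n)$, where $b_n$ is the mean of $\theta_{n,1}$ on the unit ball. A subsequence then converges weakly in $H^1_{\mathrm{loc}}$ to some $\theta$, and $v_{n,j}\rightharpoonup\psi_j\nabla\theta_j$ in $L^2$. Since $a_n\to\psi$ in $L^2$, weak lower semicontinuity gives (i).

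(ii) If $\theta_2\not\equiv2\theta_1$, take $\theta^*=\theta$. Otherwise $\mathcal I_\delta(\theta)=\mathcal I_0(\theta)$, and it suffices to show that $\theta$ does not minimize $\mathcal I_0$. Suppose it does, and let $\omega_j=2\gamma_j\theta_j-x_1$. Vary $\theta_j$ in the direction of the truncation $\max\{-M,\min\{M,\omega_j\}\}$. This gives
\[
\int_{|\omega_j|<M}\psi_j^2|\nabla\omega_j|^2=0\qquad\text{for every }M .
\]
So $\nabla\theta_1=e_1/2$ and $\nabla\theta_2=e_1/(2\ka)$. Together with $\theta_2=2\theta_1$ this forces $\ka=1/2$, which is excluded.

(iii) We test with $\phi_j=\psi_je^{ic\theta_j^*}$. Then
\[
A_c(\phi)=3Q_\ka+c^2\sum_j\int\psi_j^2\big(\gamma_j|\nabla\theta^*_j|^2-\partial_1\theta^*_j\big).
\]
For fixed $\tau>0$, the function $c^{-2}G_\tau(\phi)$ tends to zero pointwise and is dominated by $W_0(\theta_2^*-2\theta_1^*)^2$. By dominated convergence,
\[
2P^\tau(\phi)=2Q_\ka-c^2\int W_0(\theta_2^*-2\theta_1^*)^2+o(c^2).
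\]
Hence $d_\tau(c)\le Q_\ka+c^2\mathcal I_0(\theta^*)+o(c^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By parts (i) and (ii) of Lemma \ref{expansion}, we can fix a small $c''>0$ with $\mathfrak e_0(c'')>\mathcal I_0(\theta^*)$. By \eqref{Gtau} and the Sobolev inequality, $d_\tau(c'')\to d_0(c'')$ as $\tau\to0$. So $\mathfrak e_\tau(c'')>\mathcal I_0(\theta^*)$ for all small $\tau>0$.

For each such $\tau$, part (iii) provides $c'\in(0,c'')$ with $\mathfrak e_\tau(c')<\mathfrak e_\tau(c'')$. By \eqref{massformula}, there is a set of speeds $c\in(c',c'')$ of positive measure for which $Q(\phi)<Q_\ka$.

These solutions do not scatter. For a free $L^2$ wave, the largest mass contained in a unit ball tends to zero as $t\to\pm\infty$. For a traveling wave it is a positive constant.
\end{proof}

\end{document}
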